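\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sform}{\mathsf{s}}
\newcommand{\Sp}{\operatorname{Sp}}
\renewcommand{\hat}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the quasi Curtis-Tits-Phan theorem
for the symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blok and Hoffman showed that, over a field with more than two elements, the
symplectic group is the universal completion of an amalgam built from copies
of $\Sp_2(\FF)$ and $\FF^3$. We prove their theorem by induction on the
dimension, using only linear algebra. We rebuild the stabilizer of a vector
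inside the completion, and then write every element of the completion as a
product of three factors taken from known subgroups.
\end{abstract}

\section{Introduction}
Theorems such as those of Curtis-Tits and Phan identify a group from the way
a few of its small subgroups fit together. This is their role in the
classification of the finite simple groups; see~\cite{Gr} for a survey. The
geometric method for proving them, described in~\cite{BGHS}, is to find a
simply connected geometry on which the group is flag-transitive and to apply
Tits' lemma.

Blok and Hoffman~\cite{BH} used this method to obtain an unusually small
amalgam for the symplectic group. Their proof, which is the only one we know
of, has three stages. They show that a geometry of almost non-degenerate
subspaces is simply connected, which presents the group by its maximal
parabolic subgroups. They determine the residues and study their simple
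connectedness, which leads to the parabolics of rank at most $2$. Finally
they compute these parabolics and show that most of the Borel subgroup can be
removed from each. Here we work with the final amalgam from the start. We
need no geometry, no homotopy and no earlier presentation of the symplectic
group. The only result quoted in the proof is Witt's theorem.

Let $V$ be a non-degenerate symplectic space of dimension $2n\ge4$ over a
field $\FF$, with form $\sform$, and put $G=\Sp(V)$. Fix a hyperbolic basis
$e_1,f_1,\ldots,e_n,f_n$, so that $\sform(e_i,f_i)=1$ and $V$ is the
orthogonal sum of the planes $H_i=\langle e_i,f_i\rangle$. The \emph{slim
amalgam} $\cA^\pi$ has the following members, where $1\le i,k<n$ and
$1\le j,l\le n$:
\begin{itemize}
\item $S_j=\Sp(H_j)$, the subgroup of $G$ fixing all basis vectors other
than $e_j,f_j$;
\item $M_i\cong\FF^3$, the subgroup of $G$ fixing all basis vectors other
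than $f_i,f_{i+1}$;
\item $S_{jl}=\langle S_j,S_l\rangle$, $M_{ik}=\langle M_i,M_k\rangle$ and
$Q_{ij}=\langle M_i,S_j\rangle$.
\end{itemize}
Its maps are the inclusions of the $S_j$ and $M_i$ in the groups which they
generate in pairs.

Next let $C_k$ be the span of the first $k$ basis vectors and let $G_k$ be
its stabilizer in $G$. The groups $G_1,\ldots,G_{2n-1}$ are the maximal
parabolics of~\cite{BH}. Glued along their intersections, they form the
amalgam $\cA$. We prove Theorem~1.1 of~\cite{BH} in the following form.

\begin{thm}[Blok and Hoffman]\label{thm:main}
\leavevmode
\begin{itemize}
\item[\rm(a)] If $|\FF|>2$, or if $n=2$, then $G$ is the universal completion
of $\cA^\pi$.
\item[\rm(b)] Over every field, $G$ is the universal completion of $\cA$.
\end{itemize}
\end{thm}

The case $n=2$ is their Corollary~1.2.

\begin{cor}
Over every field, the amalgam $\{S_1,S_2,M_1,S_{12},Q_{11},Q_{12}\}$ has
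universal completion $\Sp_4(\FF)$.
\end{cor}

The proof has two steps, both concerned with the stabilizer $P$ of the vector
$e_1$. The first shows, over any field, that a completion containing a
suitable copy of $P$ factors as $PQ_{11}P$, and hence equals $G$. This
gives~(b). The second constructs that copy of $P$ from $\cA^\pi$, and
gives~(a). The work done in~\cite{BH} on residues is replaced there by the
one-line computation~(\ref{eq:trick}), which is our only use of $|\FF|>2$.

Several ingredients have earlier sources. Verifying a presentation by means
of double cosets is a standard device; see Steinberg~\cite[\S6]{St}. The way
we shorten words in the first step is a group-theoretic version of the way
cycles are shortened in~\cite[Lemma~4.1]{BH}, by choosing a third point on a
hyperbolic line. In the second step we index lifts of unipotent elements by
vectors rather than by roots, as van der Kallen~\cite{vdK} and, in the
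symplectic case, Lavrenov~\cite{La} do for Steinberg groups. Using
associativity to extend an identity from generic pairs to all pairs is
familiar from Weil's theory of group chunks~\cite{We}.

Section~\ref{sec:prelim} contains the linear algebra. The first step is taken
in Section~\ref{sec:three}. In Section~\ref{sec:slim} we take the second step
and prove Theorem~\ref{thm:main}. Section~\ref{sec:two}, which is not part of
the proof, shows that the hypothesis in~(a) is necessary.

\section{Preliminaries}\label{sec:prelim}

\begin{dfn}
The \emph{universal completion} $\hat G$ of an amalgam of subgroups of $G$ is
the free product of its members, modulo the identifications given by its
inclusion maps. There is a natural homomorphism $\tau\colon\hat G\to G$, and
we say that $G$ is the universal completion if $\tau$ is an isomorphism.
\end{dfn}

\begin{dfn}
Given any homomorphism $\tau\colon\hat G\to G$, we let $\hat G$ act on $V$
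through $\tau$. A \emph{lift} of a subgroup $X\le G$ is a subgroup
$\hat X\le\hat G$ which $\tau$ maps isomorphically onto $X$.
\end{dfn}

The image in the universal completion of a member of the amalgam is a lift of
that member. An equation between elements of one and the same lift can be
checked in $G$.

By Witt's theorem~\cite{Ta}, the symplectic group of a non-degenerate space
is transitive on its non-zero vectors and on its hyperbolic planes (that is,
non-degenerate $2$-spaces).

\begin{lem}\label{lem:commute}
Each $M_i$ is abelian, and any two distinct non-consecutive terms of the
sequence $S_1,M_1,S_2,M_2,\ldots,M_{n-1},S_n$ commute elementwise.
\end{lem}

\begin{proof}
All the $M_i$ fix $E=\langle e_1,\ldots,e_n\rangle$ pointwise. If $g,g'\in G$
do so, then $g-1$ and $g'-1$ vanish on $E$ and map $V$ into $E^\perp=E$. Their
product in either order is therefore $0$, so $gg'=g'g$. In the remaining cases
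no plane $H_j$ is moved by both groups.
\end{proof}

From now on we write
\[
e=e_1,\quad f=f_1,\quad S=S_1,\quad M=M_1,\quad Q=Q_{11},\quad W=H_1^\perp.
\]
Let $P$ be the stabilizer in $G$ of the vector $e$, and let $L=\Sp(W)$ be the
subgroup fixing both $e$ and $f$. For $w\in W$ and $a\in\FF$, the
Eichler-Siegel-Dickson transformation $x(w,a)\in P$ is given by
\[
e\mapsto e,\qquad f\mapsto f+w+ae,\qquad
v\mapsto v+\sform(w,v)e\quad(v\in W).
\]
Evaluating on $f$ and on $W$ we find, for $l\in L$,
\begin{equation}\label{eq:x}
x(u,a)\,x(v,b)=x\bigl(u+v,\,a+b+\sform(u,v)\bigr),\qquad
l\,x(w,a)\,l^{-1}=x(lw,a).
\end{equation}
We have $x(ce_2,a)\in M$ for all $c,a\in\FF$, and the group
$U=\{x(0,a)\mid a\in\FF\}$ lies in $S\cap M$.

\begin{lem}\label{lem:PQ}
\leavevmode
\begin{itemize}
\item[\rm(a)] Every element of $P$ has a unique expression $x(w,a)l$ with
$l\in L$. Moreover, $P=LML$.
\item[\rm(b)] $P\cap Q=M$ and $Q\le G_3$.
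\item[\rm(c)] If $q\in Q$ and $\sform(e,qe)\ne0$, then $q\in MSM$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $p\in P$, then $\sform(e,pf)=1$, so $pf=f+w+ae$ for a unique pair
$(w,a)$. This equation says that $x(w,a)^{-1}p\in L$. By~(\ref{eq:x}),
$x(w,a)$ is conjugate under $L$ to $x(e_2,a)$ or $x(0,a)$, so $P=LML$.

(b) The group $Q$ fixes all basis vectors other than $e,f,f_2$. Hence those
of its elements which fix $e$ lie in $M$. Also $Q$ preserves the subspace
orthogonal to these fixed vectors, which is $C_3=\langle e,f,e_2\rangle$.

(c) By~(b), $qe=ae+bf+ce_2$ with $b=\sform(e,qe)\ne0$. The element
$m=x(-b^{-1}ce_2,0)$ of $M$ sends $qe$ to $ae+bf$, and some $\sigma\in S$
sends this to $e$. Thus $\sigma mq\in P\cap Q=M$.
\end{proof}

\begin{lem}\label{lem:generate}
\leavevmode
\begin{itemize}
\item[\rm(a)] $G_k=\langle S\cap G_k,\,P\cap G_k\rangle$ for $1\le k\le2n$.
In particular $G=\langle S,P\rangle$.
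\item[\rm(b)] $P=\langle M_1,S_2,\ldots,M_{n-1},S_n\rangle$ and
$G=\langle S_1,M_1,S_2,\ldots,M_{n-1},S_n\rangle$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $K$ be the group on the right, let $g\in G_k$ and put $v=ge$. It is
enough to move $v$ to $e$ by an element of $K$. If $k=1$, an element of
$S\cap G_1$ does this. If $k\ge2$, then $K$ contains $S$ and all $x(w,0)$
with $w\in C_k\cap W$. Like $e$, the vector $v$ lies in $C_k$ and is not
orthogonal to $C_k$. So if $v\in W$, one of these $x(w,0)$ moves it out of
$W$. Using $S$ we may then assume $v=f+w$ with $w\in C_k\cap W$. Now
$x(-w,0)$ sends $v$ to $f$, and an element of $S$ sends $f$ to $e$.

(b) The group $L$ is generated by the $S_j$ and $M_j$ with $j\ge2$. This is
trivial for $n=2$ and holds by induction for $n>2$. Now use $P=LML$ and
$G=\langle S,P\rangle$.
\end{proof}

\section{An amalgam of three subgroups}\label{sec:three}
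In this section $\FF$ is arbitrary. We show that $G$ is determined by $P$,
$Q$ and $S\times L$.

\begin{prop}\label{prop:three}
Let $\tau\colon\hat G\to G$ be a homomorphism. Suppose that $P,Q,L,M,S$ have
lifts such that
\[
\hat L,\hat M\le\hat P,\qquad \hat S,\hat M\le\hat Q,\qquad
[\hat S,\hat L]=1,\qquad \hat G=\langle\hat S,\hat P\rangle.
\]
Then $\hat G=\hat P\hat Q\hat P$ and $\tau$ is an isomorphism.
\end{prop}

\begin{proof}
Put $D=\hat S\hat P\hat S$. This set is closed under inversion and under
multiplication by $\hat S$ on either side. By Lemma~\ref{lem:PQ}(a),
\begin{equation}\label{eq:D}
D=\hat S\hat L\hat M\hat L\hat S=\hat L\hat S\hat M\hat S\hat L
\subseteq\hat P\hat Q\hat P.
\end{equation}
The scalar $\sform(e,ge)$ depends only on the double coset $\hat Pg\hat P$.
So Lemma~\ref{lem:PQ}(c), read in $\hat Q$, gives
\begin{equation}\label{eq:short}
g\in D\ \text{ and }\ \sform(e,ge)\ne0
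\quad\Longrightarrow\quad g\in\hat P\hat S\hat P.
\end{equation}

Next, $ge\notin W$ for all $g\in D$. As $S$ preserves $H_1$ and $W$, it is
enough to see that $pv\notin W$ for $p\in P$ and $0\ne v\in H_1$. If
$v\in\langle e\rangle$ then $pv=v$, and otherwise
$\sform(e,pv)=\sform(e,v)\ne0$.

Now let $g,h\in D$. We have just seen that neither $g^{-1}e$ nor $he$ is
orthogonal to $H_1$. A vector space is not the union of two proper subspaces,
so some vector of $H_1$ is orthogonal to neither of them. Write this vector as
$\sigma e$ with $\sigma\in\hat S$. Then
\[
\sform(e,g\sigma e)=\sform(g^{-1}e,\sigma e)\ne0,\qquad
\sform(e,\sigma^{-1}he)=\sform(\sigma e,he)\ne0.
\]
By~(\ref{eq:short}), both factors of $gh=(g\sigma)(\sigma^{-1}h)$ lie in
$\hat P\hat S\hat P$. This proves $DD\subseteq\hat PD\hat P$.

Since $\hat PD\hat P\hat S=\hat PDD$, the set $\hat PD\hat P$ is closed under
right multiplication by $\hat S$ as well as by $\hat P$. It is therefore all
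of $\hat G$, and~(\ref{eq:D}) gives $\hat G=\hat P\hat Q\hat P$.

Finally let $pqp'\in\ker\tau$, with $p,p'\in\hat P$ and $q\in\hat Q$. Then $q$
fixes $e$, so $q\in\hat M\le\hat P$ by Lemma~\ref{lem:PQ}(b). Thus $\ker\tau$
lies in the lift $\hat P$ and is trivial. By Lemma~\ref{lem:generate}(a),
$\tau$ is onto.
\end{proof}

\section{The slim amalgam}\label{sec:slim}
Let $\hat G$ be the universal completion of $\cA^\pi$, and write $\hat X$ for
the image in $\hat G$ of a member $X$. Put
\[
\hat L=\langle\hat S_2,\hat M_2,\ldots,\hat M_{n-1},\hat S_n\rangle,\qquad
\hat P=\langle\hat M,\hat L\rangle.
\]
By Lemma~\ref{lem:generate}(b) these groups map onto $L$ and $P$. Each
relation in Lemma~\ref{lem:commute} takes place inside a member of $\cA^\pi$,
so it holds in $\hat G$. In particular $[\hat S,\hat L]=1$.

\begin{prop}\label{prop:P}
Let $|\FF|>2$ and $n\ge3$. If $\hat L$ is a lift of $L$, then $\hat P$ is a
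lift of $P$.
\end{prop}

\begin{proof}
Let $\hat U$ be the lift of $U$ inside $\hat Q$. It lies in $\hat S$ and in
the abelian group $\hat M$, so it is central in $\hat P$. We write $\equiv$
for congruence modulo $\hat U$ in $\hat P$.

Let $m\in\hat M$ be the element above $x(e_2,0)$. By
Lemma~\ref{lem:generate}(b), applied to $W$, the stabilizer of $e_2$ in
$\hat L\cong L$ is generated by
$\hat M_2,\hat S_3,\ldots,\hat M_{n-1},\hat S_n$. All these groups centralize
$m$. Hence there is a well-defined map $y\colon W\to\hat P$ with
\[
y(0)=1,\qquad y(le_2)=lml^{-1}\quad(l\in\hat L).
\]
It satisfies $l\,y(w)\,l^{-1}=y(lw)$ and $\tau(y(w))=x(w,0)$. We claim that
\begin{equation}\label{eq:add}
y(u)\,y(v)\equiv y(u+v)\qquad\text{for all }u,v\in W.
\end{equation}

As $S_2$ is transitive on $H_2-\{0\}$, the lift
$\hat Q_{12}=\langle\hat M,\hat S_2\rangle$ contains $y(H_2)$. It also
contains $\hat U$. So for $u,v\in H_2$ the claim can be checked in $G$, where
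it follows from~(\ref{eq:x}). Conjugating by $\hat L$, we obtain the claim
whenever $u$ and $v$ lie in a common hyperbolic plane of $W$. This covers the
case $\sform(u,v)\ne0$ and the case where $u,v$ are linearly dependent.

Suppose then that $u,v$ are independent and orthogonal. Choose
$c\in\FF-\{0,-1\}$, and $t\in W$ with $\sform(u,t)=1$ and $\sform(v,t)=c$.
None of the pairs $(v,t)$, $(u,v+t)$, $(u+v,t)$ is orthogonal, so
\begin{equation}\label{eq:trick}
y(u)\,y(v)\,y(t)\equiv y(u)\,y(v+t)\equiv y(u+v+t)\equiv y(u+v)\,y(t).
\end{equation}
Cancelling $y(t)$ proves~(\ref{eq:add}).

Thus $y(W)\hat U$ is a subgroup normalized by $\hat L$, and
$y(W)\hat U\hat L$ is a group. Lemma~\ref{lem:PQ}(a), applied to
$H_1\oplus H_2$ and read in $\hat Q_{12}$, gives
$\hat M\subseteq y(H_2)\hat U\hat S_2$. Hence $\hat P=y(W)\hat U\hat L$. If
$y(w)zl\in\ker\tau$ with $z\in\hat U$ and $l\in\hat L$, then the uniqueness
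in Lemma~\ref{lem:PQ}(a) gives $w=0$ and $\tau(z)=\tau(l)=1$. Since $\hat U$
and $\hat L$ are lifts, $y(w)zl=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) We use induction on $n$. If $n=2$, then $\hat L=\hat S_2$ and
$\hat P=\hat Q_{12}$ are lifts, whatever the field. Let $n\ge3$ and
$|\FF|>2$. The members of $\cA^\pi$ with all indices at least $2$ form the
slim amalgam of $W$. Its universal completion maps onto $\hat L$, and by
induction the composite map to $L$ is an isomorphism. So $\hat L$ is a lift
of $L$, and $\hat P$ is a lift of $P$ by Proposition~\ref{prop:P}. In both
cases $[\hat S,\hat L]=1$ and $\hat G=\langle\hat S,\hat P\rangle$, so
Proposition~\ref{prop:three} applies.

(b) Now let $\hat G$ be the universal completion of $\cA$. Lift $P$ inside
$\hat G_1$ and $Q$ inside $\hat G_3$. Since
\[
L\le G_1\cap G_2,\qquad M\le G_1\cap G_3,\qquad S\le G_2\cap G_3,
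\]
we obtain lifts $\hat L\le\hat P$, $\hat M\le\hat P\cap\hat Q$ and
$\hat S\le\hat Q$, and the groups $\hat S$ and $\hat L$ commute inside
$\hat G_2$. For each $k$, the copies of $S\cap G_k$ and $P\cap G_k$ in
$\hat G_k$ are identified with subgroups of $\hat S$ and $\hat P$. They
generate $\hat G_k$ by Lemma~\ref{lem:generate}(a). Hence
$\hat G=\langle\hat S,\hat P\rangle$, and Proposition~\ref{prop:three}
applies again.
\end{proof}

\section{The exceptional field}\label{sec:two}
The case left out of Theorem~\ref{thm:main}(a) is explained by the known
connection between transvections over $\FF_2$ and simply laced Coxeter groups
(see~\cite{SSVZ}). We use two facts from~\cite{Hu}: a subset of the
generators of a Coxeter group generates the Coxeter group of the induced
diagram, and the Coxeter group of type $\widetilde E_7$ is infinite.

\begin{prop}\label{prop:two}
If $|\FF|=2$ and $n\ge3$, then the universal completion of $\cA^\pi$ is
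infinite, and so differs from $G$.
\end{prop}

\begin{proof}
Let $t_v$ be the transvection $u\mapsto u+\sform(u,v)v$. Then
$S_j=\langle t_{e_j},t_{f_j}\rangle$ and
$M_i=\langle t_{e_i},t_{e_i+e_{i+1}},t_{e_{i+1}}\rangle$. The
non-orthogonality graph on the $3n-1$ vectors occurring here is the path
$f_1,\,e_1+e_2,\,f_2,\,e_2+e_3,\ldots,f_n$ with a leaf $e_j$ attached to each
$f_j$. The simply laced Coxeter group $K$ with this diagram maps to $G$, each
generator going to its transvection.

The groups $S_j$, $M_i$, $M_{i,i+1}$, $Q_{ii}$, $Q_{i,i+1}$ have orders $6$,
$8$, $32$, $48$, $48$. They are the images of standard subgroups of $K$ of
types $A_2$, $A_1^3$, $A_1^5$, $A_3A_1$, $A_3A_1$, which have the same orders
and are therefore lifts. Each remaining member of $\cA^\pi$ is the direct
product of its two generating groups, as is the corresponding standard
subgroup of $K$. So $K$ is generated by a copy of $\cA^\pi$ and is a quotient
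of the universal completion. The eight vertices lying in
$H_1\oplus H_2\oplus H_3$ form a diagram $\widetilde E_7$, so $K$ is infinite.
\end{proof}

\begin{note}
In~\cite{BH}, $\cA$ is defined in the introduction as the amalgam of maximal
parabolics, and Theorem~\ref{thm:main}(b) is proved in Section~5.1. The
cross-reference in their Theorem~1.1 points instead to Section~5.2, which
describes the amalgam $\cA_{\le2}$ of parabolics of rank at most $2$. This
arises from $\cA^\pi$ by adjoining to every member the groups
$B_j=\{\sigma\in S_j\mid\sigma e_j\in\langle e_j\rangle\}$, the various
copies of each $B_j$ being identified. Its universal completion is therefore
a quotient of that of $\cA^\pi$, and equals $G$ under the hypothesis of
Theorem~\ref{thm:main}(a). Over $\FF_2$ the groups
$B_j=\langle t_{e_j}\rangle$ only add direct factors of type $A_1$, so the
proof of Proposition~\ref{prop:two} applies to $\cA_{\le2}$ as well. The
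assertion for all fields must thus be read as one about maximal parabolics.
\end{note}

\begin{thebibliography}{10}

\bibitem{BGHS}
C.~D. Bennett, R.~Gramlich, C.~Hoffman and S.~Shpectorov.
Curtis-Phan-Tits theory.
In \emph{Groups, Combinatorics and Geometry (Durham, 2001)}, pages 13--29.
World Scientific, 2003.

\bibitem{BH}
R.~J. Blok and C.~Hoffman.
A quasi Curtis-Tits-Phan theorem for the symplectic group.
\emph{J. Algebra}, 319:4662--4691, 2008.
arXiv:math/0604300 and arXiv:0805.2680. We follow the numbering of the former.

\bibitem{Gr}
R.~Gramlich.
Developments in finite Phan theory.
\emph{Innov. Incidence Geom.}, 9:123--175, 2009. arXiv:0710.0034.

\bibitem{Hu}
J.~E. Humphreys.
\emph{Reflection Groups and Coxeter Groups}.
Cambridge University Press, 1990.

\bibitem{vdK}
W.~van der Kallen.
Another presentation for Steinberg groups.
\emph{Indag. Math.}, 39:304--312, 1977.

\bibitem{La}
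A.~Lavrenov.
Another presentation for symplectic Steinberg groups.
arXiv:1405.4296, 2014.

\bibitem{SSVZ}
B.~Shapiro, M.~Shapiro, A.~Vainshtein and A.~Zelevinsky.
Simply laced Coxeter groups and groups generated by symplectic transvections.
\emph{Michigan Math. J.}, 48:531--551, 2000.

\bibitem{St}
R.~Steinberg.
\emph{Lectures on Chevalley Groups}.
Yale University, 1968.

\bibitem{Ta}
D.~E. Taylor.
\emph{The Geometry of the Classical Groups}.
Heldermann, 1992.

\bibitem{We}
A.~Weil.
On algebraic groups of transformations.
\emph{Amer. J. Math.}, 77:355--391, 1955.

\end{thebibliography}
\end{document}
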